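\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{indentfirst}
\usepackage{sectsty}
\sectionfont{\large\centering}

\newtheorem{theorem}{Theorem}
\newtheorem*{restated}{Theorem 1}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\RR}{\mathbb{R}}

\title{Sparse maps from vertex labels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Portnoy's theorem on sparse maps, which generalizes the Kolmogorov--Barzdin theorem to simplicial complexes. The vertices are placed by an averaging argument, and the rest of the map is given by a single formula.
\end{abstract}

\section*{Introduction}

How large must a cube in $\RR^n$ be to hold a simplicial complex with $V$ vertices and bounded degree, if only boundedly many simplices may pass through each unit ball? Kolmogorov and Barzdin \cite{KB} showed that side-length of order $V^{1/2}$ is enough for graphs in $\RR^3$. Gromov and Guth \cite{GG} treated complexes of dimension $d$ when $n\ge 2d+1$. Their embeddings keep disjoint simplices a definite distance apart, and fit in a cube of side-length $V^{\frac1{n-d}}$ times a power of $\log V$. Portnoy \cite{P} removed the logarithm from the answer to our question by constructing maps of a more restricted kind, called $m$-sparse.

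Informally, an $m$-sparse map sends each skeleton of the complex into the corresponding skeleton of the unit lattice. Each top-dimensional simplex runs along boundedly many coordinate $m$-planes, and each such plane has boundedly many of these simplices running along it. The common bound is called the overlap. The purpose of this paper is to give a simpler proof of the main theorem of \cite{P}.

\begin{theorem}[Portnoy]\label{sparse}
Let $0\le d\le m<n$ and $D\ge1$ be integers. Every $d$-dimensional simplicial complex $Y$ with $V$ vertices and at most $D$ simplices at each vertex admits an $m$-sparse map
$$F:Y\to[0,V^{\frac1{n-m}}]^n\subset\RR^n$$
whose overlap $S(n,D)$ depends on $n$ and $D$ alone.
\end{theorem}

The proof in \cite{P} places the vertices greedily and then proceeds by induction on skeleta. Each step contains a second induction, which compresses the boundaries of the simplices one direction at a time. Every compression needs a new labeling of the simplices, two cylindrical extensions, and a check that sparseness has survived.

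In our proof the only choices are the positions of the vertices. Here is the idea for a graph. Draw each edge from both of its endpoints toward their coordinatewise maximum, changing one coordinate at a time. If the resulting path runs along a plane, then each fixed coordinate of that plane is taken from one of the two endpoints. So two edges can run along the same $m$-plane only if they share an endpoint coordinate in at least $n-m$ directions. Suppose each coordinate has $q$ possible values, where $q^{n-m}\ge V$, and charge $q^a$ to a pair of disjoint edges that share a coordinate in $a$ directions. Before any coordinates are chosen, the total charge at an edge is $O(V)$. We choose the coordinates one direction at a time, and each time this bound grows by only a constant factor. Since a pair running along the same $m$-plane is charged at least $V$, each edge belongs to $O(1)$ such pairs. The same count works for simplices of any dimension, and formula \eqref{formula} below takes the place of the paths.

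The proof gives $S(n,D)=(2n^2D)^{n+1}$. In the rough bound recorded in \cite{P}, the exponent is a tower of height $n^2$. We do not revisit the other results of \cite{P}, on relative extensions, separation of disjoint simplices, and complexes of small waist.

Apart from \cite{P}, the closest construction we know of is in Yuan's work on quantum codes \cite{Y}, which builds on \cite{YB}. There the qubits are placed bijectively on a grid of side-length $L$. Each check is assigned the lines and $2$-planes each of whose fixed coordinates is taken from one of its qubits. A probabilistic argument gives a placement in which every line is assigned to $O(L)$ checks \cite[Theorem 23]{Y}, and two further colorings of the checks separate them in two additional directions. We assign planes to simplices by the same rule. The difference is that our placement treats all $n$ directions alike and gives a bounded load on $m$-planes directly, so nothing remains to be separated afterwards.

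The section following the acknowledgments recalls the definitions, proves one lemma that places the vertices and one that extends the map, and deduces Theorem~\ref{sparse}. No outside result is used.

\section*{Acknowledgments}

The theorem and the definitions are Portnoy's, and labels chosen by averaging already appear in \cite{P}. Condition \eqref{match} below is the congestion condition of \cite[Definition 22]{Y}. The minimization in Lemma~\ref{place} is a weighted form of Lov\'asz's argument for splitting a graph into parts of small degree \cite{L}. Lemma~\ref{extend} was suggested by the classical Alexander--Whitney approximation of the diagonal, and its formula has the shape of the weighted maximum of Dubois and Prade \cite{DP}.

\section*{The main theorem from vertex labels}

We first recall the terminology of \cite{P}. A \emph{$k$-plane} is a subset of $\RR^n$ obtained by fixing $n-k$ of the coordinates at integer values. The union of all $k$-planes is $\Lambda^n(k)$, the $k$-skeleton of the unit lattice. We write $Y(k)$ for the $k$-skeleton of a $d$-dimensional complex $Y$.

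\begin{definition}
Let $F:Y\to\RR^n$ be continuous and let $\sigma$ be a $d$-simplex. An $m$-plane $H$ has a full intersection with $F(\sigma)$, written $H\cap_f F(\sigma)$, if $F$ sends some open ball in the interior of $\sigma$ into $H$. When $d=0$ this means that $F(\sigma)\in H$.
\end{definition}

\begin{definition}\label{def}
A continuous map $F:Y\to\RR^n$ is $m$-sparse with overlap $S$ if
\begin{enumerate}
\item $F(Y(k))\subset\Lambda^n(k)$ for $0\le k\le d$;
\item each $d$-simplex $\sigma$ satisfies $H\cap_f F(\sigma)$ for at most $S$ $m$-planes $H$;
\item each $m$-plane $H$ satisfies $H\cap_f F(\sigma)$ for at most $S$ $d$-simplices $\sigma$.
\end{enumerate}
\end{definition}

We prove the theorem in the following explicit form.

\begin{restated}
Let $0\le d\le m<n$ and $D\ge1$ be integers. Every $d$-dimensional simplicial complex $Y$ with $V$ vertices and at most $D$ simplices at each vertex admits a piecewise linear map
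$$F:Y\to[0,V^{\frac1{n-m}}]^n$$
that is $m$-sparse with overlap $(2n^2D)^{n+1}$.
\end{restated}

Fix such a complex $Y$, and set
$$q=\lfloor V^{\frac1{n-m}}\rfloor+1,\qquad K=1+(d+1)^2D.$$
The letters $u,v$ denote vertices of $Y$, and $\sigma,\tau$ denote closed simplices of any dimension. A \emph{labeling} is a function $L:Y(0)\to\{0,\dots,q-1\}$, and $L(\sigma)$ is the set of labels on the vertices of $\sigma$. Given labelings $L_1,\dots,L_j$, let
$$a_j(\sigma,\tau)=\#\{1\le i\le j: L_i(\sigma)\cap L_i(\tau)\ne\emptyset\}.$$
The first lemma provides $n$ labelings, which will be the coordinates of the vertices.

\begin{lemma}\label{place}
There are labelings $L_1,\dots,L_n$ such that, for every simplex $\sigma$ and $0\le j\le n$,
\begin{equation}\label{charge}
\sum_{\tau:\ \tau\cap\sigma=\emptyset}q^{a_j(\sigma,\tau)}\le K^jDV.
\end{equation}
\end{lemma}

\begin{proof}
The case $j=0$ holds because $Y$ has at most $DV$ simplices. Suppose $L_1,\dots,L_j$ satisfy \eqref{charge}, and put $M=K^jDV$. Give a pair of vertices the weight
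$$w(u,v)=\sum_{\substack{\sigma\ni u,\ \tau\ni v\\ \sigma\cap\tau=\emptyset}}q^{a_j(\sigma,\tau)}.$$
Then $w$ is symmetric and $w(u,u)=0$. Since $u$ lies in at most $D$ simplices and each $\tau$ has at most $d+1$ vertices, we have $\sum_v w(u,v)\le(d+1)DM$.

Let $L_{j+1}=L$ be a labeling that minimizes the total weight of the pairs with equal labels. For every vertex $u$,
$$\sum_{v:\ L(v)=L(u)}w(u,v)\le\frac{(d+1)DM}{q}.$$
Indeed, one of the $q$ label classes has at most this much weight to $u$, and if the inequality failed, moving $u$ to that class would lower the total.

Now fix $\sigma$ and pass from $j$ to $j+1$ in \eqref{charge}. The term of $\tau$ is multiplied by $q$ if $L(u)=L(v)$ for some $u\in\sigma$ and $v\in\tau$, and is unchanged otherwise. In the first case the old term is one of the summands of $w(u,v)$. So the new sum is at most
\[
M+q\sum_{u\in\sigma}\ \sum_{v:\ L(v)=L(u)}w(u,v)\le M+(d+1)^2DM=KM.\qedhere
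\]
\end{proof}

The second lemma turns any $n$ labelings into a map.

\begin{lemma}\label{extend}
Given labelings $L_1,\dots,L_n$, there is a piecewise linear map
$$F=(F_1,\dots,F_n):Y\to[0,q-1]^n$$
with the following properties on each $k$-simplex $\sigma$.
\begin{enumerate}
\item[(a)] For each $x\in\sigma$, we have $F_j(x)\in L_j(\sigma)$ for all but at most $k$ indices $j$.
\item[(b)] If $F_j$ equals a constant $c$ on a nonempty open subset of $\sigma$, then $c\in L_j(\sigma)$.
\end{enumerate}
\end{lemma}

One can picture each vertex switching on its $n$ labels, one after another, as its barycentric coordinate grows. The function $F_j$ records the largest $j^{\text{th}}$ label that is switched on. At any point of a $k$-simplex, one vertex has all its labels on, and each of the other $k$ is in the middle of switching at most one.

\begin{proof}
Let $x_v$ be the barycentric coordinate of $x\in Y$ at the vertex $v$, and put $A=(n+1)(d+1)$. For $1\le j\le n$ define
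\begin{equation}\label{formula}
F_j(x)=\max_{v\in Y(0)}\ \min\{L_j(v),\ q(Ax_v-j)\}.
\end{equation}
This function is continuous and piecewise linear on $Y$, and is at most $q-1$.

Given $x\in\sigma$, pick a vertex $u$ of $\sigma$ with $x_u\ge\frac1{d+1}$. For every $j$ we have $q(Ax_u-j)\ge q$, so the term of $u$ in \eqref{formula} equals $L_j(u)$. In particular $F_j(x)\ge0$. A vertex $v$ outside $\sigma$ has $x_v=0$, so its term is negative and does not attain the maximum. Hence, if $F_j(x)\notin L_j(\sigma)$, then
\begin{equation}\label{moving}
F_j(x)=q(Ax_v-j)\quad\text{for some vertex $v\ne u$ of $\sigma$.}
\end{equation}
Since $0\le F_j(x)<q$, this forces $j=\lfloor Ax_v\rfloor$. There are $k$ choices of $v$, which proves (a).

For $k=0$, (b) follows from (a). For $k\ge1$ and $c\notin L_j(\sigma)$, equation \eqref{moving} confines the set $\{x\in\sigma:F_j(x)=c\}$ to the $k+1$ hyperplanes $x_v=(j+c/q)/A$, where $v$ is a vertex of $\sigma$. So this set has empty interior in $\sigma$.
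\end{proof}

\begin{proof}[Proof of Theorem~\ref{sparse}]
Apply Lemma~\ref{extend} to the labelings from Lemma~\ref{place}. The image of $F$ lies in the required cube because $q-1\le V^{\frac1{n-m}}$. Labels are integers, so (a) gives the first condition of Definition~\ref{def}.

Write an $m$-plane as $H=\{y\in\RR^n:y_j=c_j\text{ for }j\in J\}$, where $|J|=n-m$. By (b), the relation $H\cap_f F(\sigma)$ implies that
\begin{equation}\label{match}
c_j\in L_j(\sigma)\quad\text{for all }j\in J.
\end{equation}
For a given $\sigma$, at most $\binom nm(d+1)^{n-m}\le(d+2)^n\le K^n$ planes $H$ satisfy \eqref{match}. This bounds the count in the second condition.

For the third, fix $H$ and a simplex $\sigma$ satisfying \eqref{match}, if there is one. At most $(d+1)D$ simplices meet $\sigma$, including $\sigma$ itself. A simplex $\tau$ that is disjoint from $\sigma$ and also satisfies \eqref{match} has $a_n(\sigma,\tau)\ge n-m$. It therefore contributes at least $q^{n-m}\ge V$ to the sum \eqref{charge} with $j=n$, so there are at most $K^nD$ such simplices.

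Thus $F$ is $m$-sparse with overlap $(d+1+K^n)D$. Since $d+1\le K\le 2n^2D$, this is at most $(2n^2D)^{n+1}$.
\end{proof}

Finally, we return to the question from the introduction. The last count applies to simplices of all dimensions. By (a), every point of $F(\sigma)$ lies in an $m$-plane satisfying \eqref{match}, and a unit ball meets at most $\binom nm3^{n-m}\le4^n$ $m$-planes. So the pre-image of a unit ball meets at most $4^n(2n^2D)^{n+1}$ simplices of $Y$. Taking $m=d$ gives the side-length $V^{\frac1{n-d}}$.

\end{document}
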